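\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathbb D}
\newcommand{\EE}{\mathbb E}
\newcommand{\GG}{\mathbb G}
\newcommand{\TT}{\mathbb T}
\newcommand{\LL}{\mathbb L}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}
\newcommand{\Pe}{\mathcal P}
\newcommand{\Ex}{\mathbf E}
\newcommand{\bD}{\mathbf D}
\newcommand{\m}{\mathfrak m}
\newcommand{\Zyl}{\mathfrak Z}
\newcommand{\leb}{\mathrm{Leb}}
\newcommand{\mesh}{\operatorname{mesh}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{Sharp Particle Approximation and Markov Uniqueness\\ for the Wasserstein Diffusion}
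\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and Statement of the Main Results}

The Wasserstein diffusion $(\mu_t)_{t\ge0}$ of von Renesse and Sturm \cite{RS} is a reversible continuous Markov process on the space $\Pe$ of probability measures on $[0,1]$. Identify $\Pe$, via $g\mapsto g_*\leb$, with the set $\G\subset L^2([0,1])$ of quantile functions. The process is then associated with the Dirichlet form
\begin{equation}\label{form}
\EE(u)=\int_\G\|\bD u(g)\|^2_{L^2([0,1])}\,d\Q(g),\qquad u\in\D\subset L^2(\G,\Q),
\end{equation}
where $\Q=\Q^\beta$ is the Dirichlet-Ferguson process with parameter $\beta>0$ and $\D$ is the closure of the cylinder functions. We write $\LL$ for the generator, $\TT_t=e^{t\LL}$ and $\GG=(1-\LL)^{-1}$.

Two approximations by finite particle systems have been proposed. One is known to converge along powers of $2$, without a rate. The other has explicit coefficients, but its convergence has been proved only under the hypothesis that $\EE$ is Markov unique. In this paper we show that both converge in norm resolvent sense along the full sequence, we determine the exact order of the error, and we prove Markov uniqueness.

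\bigskip

{\em The block scheme} of Sturm \cite{St} observes the vector of block means
$\big(k\int_{(i-1)/k}^{i/k}g\,dt\big)_{i=1,\dots,k}$.
Its Dirichlet form is the restriction of $\EE$ to the closure $\D_k\subset\D$ of the $\C^1$-functions of this vector.

{\em The grid scheme} with shift $\sigma\in[0,1)$ observes the values $g(s_1),\dots,g(s_n)$ on
$$S(k,\sigma)=\{s_1<\dots<s_n\}:=\tfrac1k(\sigma+\mathbb Z)\cap(0,1).$$
Their joint law is a Dirichlet distribution $q(x)\,dx$ on $\Sigma_n=\{0<x_1<\dots<x_n<1\}$. The Dirichlet form $(\E_k^\sigma,\mathcal D_k^\sigma)$ is the closure of
\begin{equation}\label{gridform}
\E_k^\sigma(U)=k\int_{\Sigma_n}|\nabla U|^2\,q\,dx,\qquad U\in\C^1(\R^n).
\end{equation}
Inside the simplex the associated process solves
$$dX^j_t=\Big[\frac{\beta_j-k}{X_t^j-X_t^{j-1}}-\frac{\beta_{j+1}-k}{X_t^{j+1}-X_t^j}\Big]dt+\sqrt{2k}\,dW^j_t,\qquad \beta_j=\beta k(s_j-s_{j-1}),$$
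with $s_0=X^0=0$ and $s_{n+1}=X^{n+1}=1$. For $\sigma=0$ this is the system of Andres and von Renesse \cite{AR}. For $\sigma=\frac12$ it is the one discussed in \cite[Section 6.3]{St}.

In both schemes we regard functions of the observed vector as functions on $\G$. Let $\GG^k$ and $\TT^k_t$ be the $1$-resolvent and the semigroup of the scheme, composed with the conditional expectation given the observed vector. These are self-adjoint operators on $L^2(\G,\Q)$. Let $\mu_t^k$ be the empirical distribution of the particles at time $t$.

\begin{theorem}\label{main}
There are $c,C,k_0>0$, depending only on $\beta$, such that the following holds for all integers $k\ge k_0$, for the block scheme and for the grid scheme with any shift.

{\bf (i)} The resolvents converge in operator norm, and
$$\frac c{\log k}\ \le\ \|\GG^k-\GG\|_\op\ \le\ \frac C{\log k}.$$

{\bf (ii)} For each $t>0$ we have $\|\TT_t^k-\TT_t\|_\op\le C_t/\log k$, with $C_t$ depending only on $\beta$ and $t$.

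{\bf (iii)} The operator $-\LL$ has discrete spectrum $\lambda_0\le\lambda_1\le\dots\to\infty$. The same is true for the scheme, and its eigenvalues $\lambda_j^k$ satisfy
$$\sup_j\Big|\frac1{1+\lambda_j^k}-\frac1{1+\lambda_j}\Big|\le\frac C{\log k}.$$
\end{theorem}

\begin{theorem}\label{process}
Let $f$ be a probability density with respect to $\Q$. Start the Wasserstein diffusion from $f\Q$, and start the particles from the law of the observed vector under $f\Q$. Then, for either scheme,
$$(\mu_t^k)_{t\ge0}\to(\mu_t)_{t\ge0}\quad\text{in distribution on }\C(\R_+,\Pe)\text{ as }k\to\infty.$$
\end{theorem}

Let $\Zyl_0$ be the algebra of functions $u(g)=U\big(\int_0^1\phi_1(g)dt,\dots,\int_0^1\phi_l(g)dt\big)$ with smooth $U,\phi_i$ and $\phi_i'(0)=\phi_i'(1)=0$. Let $\Theta$ be the linear span of the vector fields $\zeta(g,t)=w(g)\varphi(g(t))$ with $w\in\Zyl_0$, $\varphi$ smooth and $\varphi(0)=\varphi(1)=0$. Put $\dv=-\bD^*$.

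\begin{theorem}\label{unique}
{\bf (i)} A function $u\in L^2(\G,\Q)$ belongs to $\D$ if and only if
$$A(u):=\sup\Big\{\int u\,\dv\zeta\,d\Q:\ \zeta\in\Theta,\ \|\zeta\|_{L^2(\Q\otimes\leb)}\le1\Big\}<\infty,$$
and in this case $\EE(u)=A(u)^2$.

{\bf (ii)} $\LL$ is the only self-adjoint extension of $\LL|_{\Zyl_0}$ which generates a sub-Markovian semigroup.
\end{theorem}

Sturm \cite[Theorem 1.2]{St} proved, for the block scheme and $k=2^m$, strong convergence of the operators and convergence of the stationary processes. Andres and von Renesse \cite{AR} proved convergence of the stationary grid scheme with $\sigma=0$, assuming Markov uniqueness. They use this assumption through the Meyers-Serrin property, which is Theorem \ref{unique}(i). Markov uniqueness of their finite dimensional systems is established in \cite{AR2}, and essential self-adjointness for a different class of measure-valued diffusions in \cite{DeS}. For \eqref{form} we know of no earlier proof of Markov uniqueness, of discreteness of the spectrum, or of any rate of approximation.

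The obstacle for the grid scheme, pointed out in \cite{St}, is that nonconstant functions of finitely many values $g(s_j)$ do not belong to $\D$. Our main observation is that their average over all shifts of the grid does, with no increase of energy. (Averaging over translated grids is a familiar device in harmonic analysis, see \cite{GJ}.) The logarithm comes from applying Stannat's Poincar\'e inequality \cite{Sta} on $\log k$ scales at once. On a single scale this yields the Poincar\'e inequality for $\EE$, which is due to D\"oring and Stannat \cite{DS}.

\section{Dirichlet-Ferguson Process, Dirichlet Forms and Random Means}

Throughout, $\Ex$ is the expectation under $\Q$, and $(\cdot,\cdot)$, $\|\cdot\|_2$ refer to $L^2(\G,\Q)$. The scalar product of $L^2([0,1])$ is $\langle\cdot,\cdot\rangle$. A subscript $1$ on a form means that $\|\cdot\|_2^2$ is added. Unless stated otherwise, constants $c,C>0$ depend only on $\beta$.

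\subsection{The Dirichlet-Ferguson Process}

For $g\in\G$ let $\nu=dg$, so that $g(t)=\nu([0,t])$. A {\em partition} is a finite set $S=\{s_1<\dots<s_n\}\subset(0,1)$. With $s_0=0$ and $s_{n+1}=1$, its {\em cells} are the intervals $I_j=(s_{j-1},s_j)$, and $\mesh S=\max_j|I_j|$. Under $\Q$ the vector $g(S)=(g(s_1),\dots,g(s_n))$ has the density
$$q_S(x)=\mathrm{const}\cdot\prod_{j=1}^{n+1}(x_j-x_{j-1})^{\beta|I_j|-1}\quad\text{on }\Sigma_n,\qquad x_0=0,\ x_{n+1}=1.$$
We will often use the following fact, see \cite[Proposition 3.15]{RS} or \cite[Section 4]{St}.

\medskip
{\bf (P)} {\em The restrictions of $g$ to the cells $I_j$, rescaled affinely to elements of $\G$, are independent of each other and of $g(S)$, and have the laws $\Q^{\beta|I_j|}$.}
\medskip

Let $P_S$ be the conditional expectation given $g(S)$, and $P_{k,\tau}:=P_{S(k,\tau)}$.

We also need the Poincar\'e inequality of Stannat \cite{Sta}. If $F=U(\int f_1d\nu,\dots,\int f_ld\nu)$ with $U\in\C^1$ and bounded Borel $f_i$, and $F'(a):=\sum_i\partial_iU\cdot f_i(a)$, then
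\begin{equation}\label{stannat}
\mathrm{Var}_{\Q^\theta}(F)\le\frac1\theta\int_\G\iint_{a<a'}|F'(a)-F'(a')|^2\,\nu(da)\nu(da')\,d\Q^\theta .
\end{equation}
For step functions $f_i$ this is the spectral gap of the Wright-Fisher operator on a simplex. That operator has a complete system of polynomial eigenfunctions, with eigenvalues $l(l-1+\theta)$, $l\ge0$, of finite multiplicity \cite{Sh}.

\subsection{The Dirichlet Forms}

It is convenient to treat \eqref{form} and \eqref{gridform} together. For $k\ge2$ let $\mathfrak M_k$ consist of $\leb$ and the measures $\m_{k,\sigma}=\frac1k\sum_{s\in S(k,\sigma)}\delta_s$, $\sigma\in[0,1)$. For $\m\in\mathfrak M_k$, an {\em $\m$-cylinder function} is
$$u(g)=U\Big(\int g\psi_1d\m,\dots,\int g\psi_ld\m\Big),\qquad U\in\C^1(\R^l),\ \psi_i\in L^2(\m).$$
We put $\bD u=\sum_i\partial_iU\cdot\psi_i$ and $\EE^\m(u)=\Ex\int|\bD u|^2d\m$, and denote the closure by $(\EE^\m,\D^\m)$. For $\m=\leb$ this is $(\EE,\D)$, which is closable by \cite{RS}. For $\m=\m_{k,\sigma}$ it is $(\E_k^\sigma,\mathcal D_k^\sigma)$, which is closable because $q_S$ is continuous and positive on $\Sigma_n$.

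\begin{lemma}
For every $\m$-cylinder function $u$ and every partition $S$,
\begin{equation}\label{cells}
\|u-P_Su\|_2^2\le\sum_{\text{cells }I}\frac1{\beta|I|}\,\Ex\iint_{a<a'\text{ in }I}\Big|\int_{[a,a')}\bD u\,d\m\Big|^2\nu(da)\nu(da').
\end{equation}
\end{lemma}

\begin{proof}
We have $\int g\psi\,d\m=\int f\,d\nu$ with $f(a)=\int_{[a,1]}\psi\,d\m$. By (P) and the Efron-Stein inequality, the conditional variance of $u$ given $g(S)$ is at most the sum of the expected variances with respect to the single measures $\nu|_I/\nu(I)$. Apply \eqref{stannat} with $\theta=\beta|I|$ to each of them. The chain rule gives a factor $\nu(I)^2$, which cancels the normalization.
\end{proof}

By \cite[Theorems 7.5 and 7.8]{RS}, $\Zyl_0$ is also dense in $\D$. The integration by parts formula \cite[Proposition 7.3]{RS} states that, for smooth $\varphi$ with $\varphi(0)=\varphi(1)=0$ and cylinder functions $w$,
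\begin{equation}\label{ibp}
\dv\big(w\,\varphi(g)\big)=w\,V_\varphi+\langle\bD w,\varphi(g)\rangle ,
\end{equation}
where, summing over the jumps of $g$,
$$V_\varphi=\sum_a\Big[\frac{\varphi'(g(a))+\varphi'(g(a-))}2-\frac{\varphi(g(a))-\varphi(g(a-))}{g(a)-g(a-)}\Big]+\beta\int_0^1\varphi'(g)\,dt-\frac{\varphi'(0)+\varphi'(1)}2 .$$
In particular
\begin{equation}\label{Vbound}
|V_\varphi|\le\|\varphi''\|_{L^1}+(\beta+1)\|\varphi'\|_\infty .
\end{equation}
Hence \eqref{ibp} extends to all $w\in\D$. Moreover $\Zyl_0\subset\mathrm{Dom}(\LL)$, with $\LL u=\dv\bD u$.

\subsection{Random Means}

For $0<\theta<1$ the variable $\int_0^1g\,dt$ has a density $\vartheta_\theta$ under $\Q^\theta$. By \cite[Propositions 3.2 and 3.3(v)]{St} and $(4e)^\theta(1+\theta/e)\le e^{3\theta}$,
\begin{equation}\label{theta}
\cos(\pi\theta/2)\,[z(1-z)]^\theta\le\vartheta_\theta(z)\le e^{3\theta}\,[z(1-z)]^\theta,\qquad 0<z<1.
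\end{equation}

\section{Projections and Averages}

\subsection{Conditional Expectations}

For $x\in\Sigma_n$ and $0\le j\le n+1$, let $\Lambda_j(x,\cdot)$ be the function on $[0,1]$ which is affine between the nodes $x_0,\dots,x_{n+1}$ and satisfies $\Lambda_j(x,x_i)=\delta_{ij}$. Given a partition $S$, define deterministic and random hat functions
$$h_j(t)=\Lambda_j(S,t),\qquad H_j(t)=\Lambda_j\big(g(S),g(t)\big).$$
The $H_j$ are nonnegative, sum to $1$, and $g=\sum_{j=1}^ng(s_j)H_j+H_{n+1}$. By (P) they are independent of $g(S)$, and $\Ex H_j=h_j$.

\begin{lemma}\label{proj}
{\bf (i)} If $u$ is an $\m$-cylinder function, then $P_Su=U(g(S))$ with $U\in\C^1(\R^n)$ and
$$\partial_jU(g(S))=P_S\int\bD u\,H_j\,d\m .$$

{\bf (ii)} For every $\Xi\in L^2(\Q\otimes\m)$,
$$\sum_{j=1}^n\Big\|P_S\int\Xi\,H_j\,d\m\Big\|_2^2\le\kappa\ \Ex\int\Xi^2d\m,\qquad\kappa:=\max_{1\le j\le n}\int h_j\,d\m .$$

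{\bf (iii)} If $\m=\leb$, then $\kappa\le\mesh S$. If $\m\in\mathfrak M_k$ and $\mesh S\le1/k$, then $\kappa\le1/k$.
\end{lemma}

\begin{proof}
(i) Take $U(x)=\Ex\,u\big(\sum_{j\le n}x_jH_j+H_{n+1}\big)$ and differentiate.

(ii) By the conditional Cauchy-Schwarz inequality,
$$\Big|P_S\int\Xi H_j\,d\m\Big|^2\le\int h_j\,d\m\cdot P_S\int\Xi^2H_j\,d\m .$$
Now sum over $j$.

(iii) The first claim is clear. For the second, $h_j(t)\le(1-k|t-s_j|)_+$, and the values of the right hand side on any translate of $\frac1k\mathbb Z$ add up to $1$.
\end{proof}

\subsection{Averaging over Shifts}

\begin{lemma}\label{average}
Let $\Delta_1,\dots,\Delta_n\subset(0,1)$ be disjoint open intervals and $t_j:(0,1)\to\Delta_j$ affine bijections. Let $U(\tau,x)$ be measurable on $(0,1)\times\R^n$ and $\C^1$ in $x$, with $U$ and $\nabla_xU$ bounded on bounded sets. Write $g(t(\tau))=(g(t_j(\tau)))_{j\le n}$. Then
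$$w(g):=\int_0^1U\big(\tau,g(t(\tau))\big)\,d\tau$$
belongs to $\D$, and
$$\EE(w)\le\sum_{j=1}^n\frac1{|\Delta_j|}\int_0^1\Ex\,\big|\partial_jU\big(\tau,g(t(\tau))\big)\big|^2d\tau .$$
\end{lemma}

\begin{proof}
Let $\pi_l$ be the orthogonal projection of $L^2([0,1])$ onto the step functions with steps of length $1/l$. Then $w_l(g):=w(\pi_lg)$ is a $\C^1$-function of $l$ block means. Substituting $t=t_j(\tau)$ in the $j$-th term of its derivative gives $\bD w_l=\pi_lz_l$, where $z_l=0$ off $\bigcup_j\Delta_j$ and
$$z_l(t_j(\tau))=|\Delta_j|^{-1}\,\partial_jU\big(\tau,(\pi_lg)(t(\tau))\big).$$
Therefore
$$\EE(w_l)\le\Ex\int_0^1z_l^2\,dt=\sum_j|\Delta_j|^{-1}\int_0^1\Ex\,\big|\partial_jU\big(\tau,(\pi_lg)(t(\tau))\big)\big|^2d\tau .$$
As $l\to\infty$, $\pi_lg\to g$ at all continuity points of $g$. By dominated convergence, $w_l\to w$ in $L^2(\Q)$ and the right hand side tends to the asserted bound. The claim follows since $\EE$ is closed.
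\end{proof}

Define a symmetric contraction on $L^2(\G,\Q)$ by
$$R_k:=\int_0^1P_{k,\tau}\,d\tau .$$

\begin{proposition}\label{contract}
Let $\m\in\mathfrak M_k$ and $u\in\D^\m$.

{\bf (i)} For all $\tau\in[0,1)$ we have $P_{k,\tau}u\in\mathcal D_k^\tau$ and $\E_k^\tau(P_{k,\tau}u)\le\EE^\m(u)$.

{\bf (ii)} $R_ku\in\D$ and $\EE(R_ku)\le\EE^\m(u)$.
\end{proposition}

\begin{proof}
By closedness it suffices to consider $\m$-cylinder functions. Then (i) is Lemma \ref{proj}. The formula for $U$ in the proof of that lemma shows that $P_{k,\tau}u=U(\tau,g(S(k,\tau)))$ with $U$ as in Lemma \ref{average}. Taking $t_j(\tau)=(j-1+\tau)/k$ there, we get $R_ku\in\D$ and $\EE(R_ku)\le\int_0^1\E_k^\tau(P_{k,\tau}u)\,d\tau$.
\end{proof}

Thus $P_{k,\sigma}$ maps $\D$ into $\mathcal D_k^\sigma$, $R_k$ maps $\mathcal D_k^\sigma$ into $\D$, and neither increases the energy. Next we estimate how far these maps are from the identity.

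\subsection{A Multiscale Poincar\'e Inequality}

\begin{proposition}\label{poincare}
Let $k\ge2$, $\m\in\mathfrak M_k$ and $\mesh S\le1/k$. Then for all $u\in\D^\m$
$$\|u-P_Su\|_2^2\le\varepsilon_k\,\EE^\m(u),\qquad\varepsilon_k:=\frac2{\beta\log k}.$$
\end{proposition}

\begin{proof}
We may assume that $u$ is an $\m$-cylinder function. Let $N=\lfloor\log_3k\rfloor$. Define partitions $\emptyset=S_0\subset S_1\subset\dots\subset S_N\subset S$ by splitting each cell of $S_i$ at a point of $S$ nearest to its midpoint. Inductively, the cells of $S_i$ have length at least $3^{-i}$. For $i<N$ this is at least $3/k$, so both pieces have between $\frac13$ and $\frac23$ of the length of the cell.

Fix $a<a'$. The cells of $S_0,\dots,S_N$ which contain both points form a chain. The smallest has length at least $\max(a'-a,1/k)$, and the lengths grow at least by the factor $\frac32$. Since $\m([a,a'))\le a'-a+1/k$, summation over this chain gives
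$$\sum_{I\ni a,a'}\frac{\m([a,a'))}{|I|}\le2\sum_{i\ge0}\Big(\frac23\Big)^i=6 .$$
Add the inequalities \eqref{cells} for $S_0,\dots,S_N$ and apply Cauchy-Schwarz to the inner integral. We obtain
\begin{align*}
(N+1)\|u-P_Su\|_2^2&\le\sum_{i=0}^N\|u-P_{S_i}u\|_2^2
\le\frac6\beta\,\Ex\iint_{a<a'}\int_{[a,a')}|\bD u|^2d\m\ \nu(da)\nu(da')\\
&=\frac6\beta\,\Ex\int|\bD u|^2\,g(1-g)\,d\m\le\frac3{2\beta}\,\EE^\m(u).
\end{align*}
Finally, $N+1\ge\log k/\log3$ and $\frac32\log3<2$.
\end{proof}

\subsection{Regularity of the Resolvent}

Proposition \ref{poincare} gives $\|(1-P_S)\GG\|_\op\le\sqrt{\varepsilon_k}$. For the sharp rate we have to remove the square root.

\begin{proposition}\label{regular}
For all $k\ge2$,
$$\eta_k:=\sup\big\{\|(1-P_S)\GG\|_\op:\ \mesh S\le1/k\big\}\le\frac C{\log k}.$$
\end{proposition}

\begin{proof}
Let $k\ge3$, $\mesh S\le1/k$ and $M=\lceil\sqrt k\,\rceil$, so that $2\le M<k$. For $\tau\in(0,1)$ put $\tau_*=\min(\tau,1-\tau)$. We first claim that
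\begin{equation}\label{coarse}
\|v-P_Sv\|_2^2\le\frac M{\beta k\tau_*}\,\E_M^\tau(v),\qquad v\in\mathcal D_M^\tau .
\end{equation}
It suffices to take $v=V(g(S(M,\tau)))$ with $V\in\C^1$. A cell $I$ of $S$ contains at most one point of $S(M,\tau)$, and contributes to \eqref{cells} only if it contains one. Suppose the $j$-th point splits $I$ into $I^-$ and $I^+$. Then the contribution is
$$\frac1{\beta|I|}\,\Ex\big[|\partial_jV|^2\,\nu(I^-)\nu(I^+)\big].$$
The sets $I^\pm$ lie in the two cells $J^\pm$ of $S(M,\tau)$ adjacent to that point, and $|J^-||J^+|\ge\tau_*/M^2$. By (P), given $g(S(M,\tau))$ the variables $\nu(I^\pm)$ are independent with means at most $|I^\pm|/|J^\pm|$. As $|I^-||I^+|/|I|\le1/k$, the contribution is at most $M^2(\beta k\tau_*)^{-1}\Ex|\partial_jV|^2$. This proves \eqref{coarse}.

Now let $\|f\|_2=1$ and $u=\GG f$, so that $\EE_1(u)=(f,u)\le1$. By \eqref{coarse} and Proposition \ref{contract}(i),
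$$\|(1-P_S)R_Mu\|_2\le\int_0^1\Big(\frac M{\beta k\tau_*}\Big)^{1/2}d\tau\le Ck^{-1/4}.$$
By Proposition \ref{contract}(ii) we have $\EE_1(R_Mu)\le(f,u)$, and hence
$$\EE_1(u-R_Mu)=(f,u)-2(f,R_Mu)+\EE_1(R_Mu)\le2(f,u-R_Mu)\le2\eta_M .$$
Applying Proposition \ref{poincare} to $u-R_Mu$, we arrive at
$$\eta_k\le\sqrt{2\varepsilon_k\eta_M}+Ck^{-1/4}.$$
Since $\log k\le2\log M$, the numbers $a_k=\eta_k\log k$ satisfy $a_k\le\sqrt{8a_M/\beta}+C$. They are therefore bounded, by induction on $k$.
\end{proof}

\section{The Distribution of Block Means}

To transfer these estimates to the block scheme, we compare the law of well separated block means with a Dirichlet distribution.

\begin{lemma}\label{oneblock}
Let $0<\theta\le\alpha<1$. Let $(Y_1,Y_2,Y_3)$ be Dirichlet distributed with parameters $(\alpha,\theta,\alpha)$, and let $Z$ be independent of it with density $\vartheta_\theta$. Then for every Borel function $F\ge0$
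\begin{align*}
\Ex F(Y_1+ZY_2)&\le e^{5\theta/\alpha^2}\,\Ex F(Y_1),\\
\int_0^1\Ex\big[Y_2\,F(Y_1+rZY_2)\big]\,dr&\le\frac{2\theta e^{3\theta}}{\alpha^3}\,\Ex F(Y_1).
\end{align*}
\end{lemma}

\begin{proof}
For $z\in[0,1)$ the variable $Y_1+zY_2$ has the density
$$f_z(x)=\mathrm{const}\cdot\int_0^{1/p}(x-zy)^{\alpha-1}\big(1-x-(1-z)y\big)^{\alpha-1}y^{\theta-1}dy,$$
where $p=\max\big(\frac zx,\frac{1-z}{1-x}\big)\ge1$. Put $\rho=\min\big(\frac zx,\frac{1-z}{1-x}\big)/p$, and let $W$ have the law $\mathrm{Beta}(\theta,\alpha)$. Substituting $y=w/p$ gives
$$\frac{f_z(x)}{f_0(x)}=\big[p(1-x)\big]^{-\theta}\,\Ex(1-\rho W)^{\alpha-1}.$$
Here $p(1-x)\ge1-z$, and
$$1-\rho=\frac{|z-x|}{\max\big(z(1-x),\,x(1-z)\big)}\ge|z-x| .$$
By convexity, $(1-\rho W)^{\alpha-1}\le1+W(1-\rho)^{\alpha-1}$. Since $\Ex W\le\theta/\alpha$, it follows that
$$\frac{f_z(x)}{f_0(x)}\le(1-z)^{-\theta}\Big[1+\frac\theta\alpha|z-x|^{\alpha-1}\Big].$$
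Integrate against $\vartheta_\theta(z)\le e^{3\theta}(1-z)^\theta$. The result is at most $e^{3\theta}(1+2\theta/\alpha^2)$, which proves the first claim.

Let $f_z^*$ be the density of the measure $\Ex[Y_2;\,Y_1+zY_2\in dx]$. It is given by the same integral with an extra factor $y\le w$. Hence
$$\frac{f_z^*(x)}{f_0(x)}\le(1-z)^{-\theta}\,\Ex\big[W(1-\rho W)^{\alpha-1}\big]\le(1-z)^{-\theta}\,\frac\theta\alpha\,|z-x|^{\alpha-1}.$$
Replace $z$ by $rz$ and integrate against $\vartheta_\theta(z)\,dz\,dr$. The second claim follows from $(1-rz)^{-\theta}\le(1-z)^{-\theta}$ and
$$\int_0^1\!\!\int_0^1|rz-x|^{\alpha-1}dr\,dz\le\int_0^1\frac{2z^{\alpha-1}}\alpha\,dz=\frac2{\alpha^2}.\qedhere$$
\end{proof}

\begin{lemma}\label{blocks}
Let $S\subset\frac1k\mathbb Z$ be a partition with $n$ points whose cells have length at least $\ell$, where $4/k\le\ell<4/\beta$. Put $\theta=\beta/k$, $\alpha=\beta\ell/4$, $\gamma=5n\theta/\alpha^2$ and
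$$\bar g(S)=\Big(k\int_{s_j}^{s_j+1/k}g\,dt\Big)_{j=1,\dots,n}.$$
Then for Borel $F\ge0$ and $V\in\C^1(\R^n)$
$$\Ex F(\bar g(S))\le e^\gamma\,\Ex F(g(S)),\qquad
\|V(\bar g(S))-V(g(S))\|_2^2\le e^\gamma\,\frac{2n\theta}{\alpha^3}\int|\nabla V|^2q_S\,dx .$$
\end{lemma}

\begin{proof}
The intervals $J_j=[s_j-\frac\ell4,\,s_j+\frac1k+\frac\ell4]$ are disjoint and lie in $(0,1)$. Condition on the values of $g$ at their endpoints. By (P), the coordinates $x_j$ of $g(S)$ and $\bar x_j$ of $\bar g(S)$ take the form
$$x_j=g(\min J_j)+\nu(J_j)\,Y_1^j,\qquad\bar x_j=g(\min J_j)+\nu(J_j)\,(Y_1^j+Z^jY_2^j),$$
with independent copies $(Y^j,Z^j)$ of the variables in Lemma \ref{oneblock}. The first claim follows by applying that lemma in each coordinate.

For the second we change one coordinate at a time. Since $0\le\bar x_j-x_j\le Y_2^j\le1$,
$$|V(\bar x)-V(x)|^2\le n\sum_{j=1}^n\int_0^1Y_2^j\,\big|\partial_jV\big(\bar x_1,\dots,\bar x_{j-1},x_j+r(\bar x_j-x_j),x_{j+1},\dots,x_n\big)\big|^2dr .$$
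In the $j$-th term, use the first inequality of Lemma \ref{oneblock} in the coordinates $i<j$ and the second one in the coordinate $j$.
\end{proof}

\begin{proposition}\label{galerkin}
For all sufficiently large $k$ and every $u\in\D$ there is $v\in\D_k$ with
\begin{align*}
\EE(v)&\le(1+Ck^{-1/8})\,\EE(u),\\
\|v-u\|_2&\le Ck^{-1/8}\,\EE(u)^{1/2}+\sup\big\{\|u-P_Su\|_2:\ \mesh S\le2k^{-1/8}\big\}.
\end{align*}
\end{proposition}

\begin{proof}
We construct $v$ linearly in $u$, so it is enough to treat cylinder functions. Let $L=\lceil k^{7/8}\rceil$ and $\ell=k^{-1/4}$. For each residue $r$ modulo $L$ put
$$S_r=\{i/k:\ 0<i<k,\ i\equiv r \bmod L\}.$$
This partition has mesh at most $L/k\le2k^{-1/8}$ and at most $2k^{1/8}$ points. Let $\mathcal R$ be the set of those $r$ for which all cells have length at least $\ell$. Only the first and the last cell can be too short, so $|\mathcal R|\ge L-2k\ell\ge(1-2k^{-1/8})L$.

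By Lemma \ref{proj}, $P_{S_r}u=V_r(g(S_r))$ with $\int|\nabla V_r|^2q_{S_r}\,dx\le\frac Lk\EE(u)$. Define
$$v=\frac1{|\mathcal R|}\sum_{r\in\mathcal R}V_r(\bar g(S_r))\ \in\D_k .$$
For $r\in\mathcal R$, Lemma \ref{blocks} applies with $\gamma\le Ck^{-3/8}$. Different $r$ use disjoint blocks, so the gradients of the summands are orthogonal in $L^2([0,1])$. Thus
$$\EE(v)=\frac k{|\mathcal R|^2}\sum_{r\in\mathcal R}\Ex\,|\nabla V_r(\bar g(S_r))|^2\le e^{Ck^{-3/8}}\frac L{|\mathcal R|}\,\EE(u).$$
Moreover $\frac{n\theta}{\alpha^3}\cdot\frac Lk\le Ck^{-1/4}$, so that $\|V_r(\bar g(S_r))-P_{S_r}u\|_2^2\le Ck^{-1/4}\EE(u)$. The triangle inequality completes the proof.
\end{proof}

\section{Markov Uniqueness}

\subsection{Two Approximation Lemmas}

The first lemma is a finite dimensional Meyers-Serrin theorem. Related results for equal exponents are obtained in \cite{AR2} from the Muckenhoupt condition. We give a direct argument.

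\begin{lemma}\label{finiteHW}
Suppose that $U$ and its distributional derivatives on $\Sigma_n$ belong to $L^2(q_S\,dx)$. Then there are $U_\varepsilon\in\C^1(\R^n)$ with $U_\varepsilon\to U$ and $\nabla U_\varepsilon\to\nabla U$ in $L^2(q_S\,dx)$.
\end{lemma}

\begin{proof}
Fix a probability density $\rho\in\C_c^\infty(\Sigma_n)$ and put
$$K_\varepsilon U(x)=\int U\big((1-\varepsilon)x+\varepsilon\xi\big)\rho(\xi)\,d\xi .$$
This function is smooth near $\overline{\Sigma_n}$, and $\nabla K_\varepsilon U=(1-\varepsilon)K_\varepsilon\nabla U$. For continuous $F$ on $\overline{\Sigma_n}$ we have $K_\varepsilon F\to F$ uniformly. So it suffices to show that the operators $K_\varepsilon$ are bounded on $L^2(q_S\,dx)$, uniformly for $\varepsilon\le1/(2n+2)$. By Jensen's inequality, this follows if the law of $(1-\varepsilon)x+\varepsilon\xi$ under $q_S\otimes\rho$ has a density at most $C'q_S$, with $C'$ independent of $\varepsilon$.

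Put $\theta_i=\beta|I_i|$ and use the gaps $y_i=x_i-x_{i-1}$, $1\le i\le n+1$, as coordinates. Let $e_i$ be the gaps of $\xi$. At the point $y$, the density in question is at most a constant times
$$\int_{\Sigma_n}\prod_{i=1}^{n+1}(y_i-\varepsilon e_i)^{\theta_i-1}\,1_{\{y_i>\varepsilon e_i\}}\,d\xi .$$
One of the $y_i$ is at least $1/(n+1)$, and its factor is at most $2y_i^{\theta_i-1}$. Integrate each of the other $n$ variables $e_i$ over $[0,1]$, using
$$\int_0^1(y-\varepsilon e)^{\theta-1}1_{\{y>\varepsilon e\}}\,de\le\max(1,1/\theta)\,y^{\theta-1}.\qedhere$$
\end{proof}

Let $\overline\Theta$ be the closure of $\Theta$ in the graph norm of the closed operator $\dv$. By \eqref{ibp} and \eqref{Vbound}, it contains $w\,\varphi(g)$ for all $w\in\D$. In particular, $\overline\Theta$ does not change if $\Zyl_0$ is replaced by another core, such as the polynomials used in \cite{AR}.

\begin{lemma}\label{hat}
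Let $S$ be a partition, $\xi\in\C_c^\infty(\Sigma_n)$ and $1\le j\le n$. Then $\zeta:=\xi(g(S))\,H_j$ belongs to $\overline\Theta$, and
$$\dv\zeta=\big[q_S^{-1}\partial_j(q_S\,\xi)\big](g(S)).$$
\end{lemma}

\begin{proof}
Extend $\Phi(x,y)=\xi(x)\Lambda_j(x,y)$ by zero to all $x\in\R^n$, and as an odd $2$-periodic function to all $y\in\R$. Then $\Phi$ is Lipschitz, and the variation of $\partial_y\Phi(x,\cdot)$ over a period is bounded uniformly in $x$. Convolution with a product of even mollifiers gives smooth functions $\Phi_\varepsilon\to\Phi$ which satisfy the same bounds and vanish for $y=0$ and $y=1$. Put
$$x_l^\varepsilon=\frac1\varepsilon\int_{s_l}^{s_l+\varepsilon}g\,dt,\qquad\zeta_\varepsilon(g,t)=\Phi_\varepsilon(x^\varepsilon,g(t)).$$
On $[0,1]^{n+1}$ the function $\Phi_\varepsilon$ is a $\C^2$-limit of finite sums of products $\xi'(x)\varphi(y)$ of smooth functions with $\varphi(0)=\varphi(1)=0$. Hence $\zeta_\varepsilon\in\overline\Theta$ by \eqref{ibp} and \eqref{Vbound}, with
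$$\dv\zeta_\varepsilon=V_{\Phi_\varepsilon(x^\varepsilon,\cdot)}+\sum_{l=1}^n\frac1\varepsilon\int_{s_l}^{s_l+\varepsilon}\partial_{x_l}\Phi_\varepsilon(x^\varepsilon,g(t))\,dt .$$
By \eqref{Vbound} this is bounded uniformly in $\varepsilon$ and $g$. Also $\zeta_\varepsilon\to\zeta$ boundedly a.e. Since closed subspaces are weakly closed, $\zeta\in\overline\Theta$.

To identify the divergence, let $u$ be a cylinder function and $P_Su=U(g(S))$. Lemma \ref{proj}(i) gives
$$\Ex\langle\bD u,\zeta\rangle=\int\xi\,\partial_jU\,q_S\,dx=-\int U\,\partial_j(q_S\xi)\,dx .\qedhere$$
\end{proof}

\subsection{The Meyers-Serrin Property}

\begin{proof}[Proof of Theorem \ref{unique}(i)]
For $u\in\D$ the inequality $A(u)^2\le\EE(u)$ is immediate. Conversely, let $A(u)<\infty$. By the Riesz theorem there is $\Xi\in L^2(\Q\otimes\leb)$, of norm at most $A(u)$, such that
$$(u,\dv\zeta)=-\Ex\langle\Xi,\zeta\rangle\qquad\text{for all }\zeta\in\overline\Theta .$$
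Let $S=S(k,0)$ and $P_Su=U(g(S))$. Insert the vector fields of Lemma \ref{hat}. As $q_S\xi$ runs through all test functions on $\Sigma_n$, the distributional derivatives of $U$ are given by $\partial_jU(g(S))=P_S\langle\Xi,H_j\rangle$. Lemma \ref{proj}(ii),(iii) and Lemma \ref{finiteHW} now show that $P_{k,0}u\in\mathcal D_k^0$ and $\E_k^0(P_{k,0}u)\le A(u)^2$. By Proposition \ref{contract}(ii),
$$u_k:=R_kP_{k,0}u\in\D,\qquad\EE(u_k)\le A(u)^2 .$$
The contractions $P_{k,0}$ and $R_k$ converge strongly to the identity, by Proposition \ref{poincare} and the density of $\D$. Hence $u_k\to u$ in $L^2(\Q)$. Since $\EE$ is closed, $u\in\D$ and $\EE(u)\le A(u)^2$.
\end{proof}

\subsection{Markovian Extensions}

The passage from (i) to (ii) is a standard argument, see \cite{Eb}. We include it for completeness.

\begin{proof}[Proof of Theorem \ref{unique}(ii)]
Let $\hat\LL$ be such an extension, with semigroup $\hat\TT_t$ and form $(\hat\EE,\hat\D)$. Since $\Zyl_0$ is dense in $\D$, the form $\hat\EE$ extends $\EE$. By (i) it remains to show that $A(u)<\infty$ for $u\in\hat\D$.

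We have $\hat\TT_t1=1$ because $\LL1=0$. So there is a symmetric probability measure $p_t$ on $\G\times\G$ with $\int a(g)b(g')\,dp_t=(a,\hat\TT_tb)$, and
$$\frac1{2t}\int|u(g)-u(g')|^2dp_t\le\hat\EE(u).$$
If $F(g,g')=\sum_la_l(g)b_l(g')$ is a finite sum with $a_l,b_l\in\Zyl_0$ which vanishes on the diagonal, then
\begin{equation}\label{diag}
\lim_{t\to0}\frac1t\int u(g)F(g,g')\,dp_t=\Big(u,\sum_la_l\,\LL b_l\Big)\qquad\text{for all }u\in L^2(\Q).
\end{equation}
Each $\zeta\in\Theta$ has the form $\sum_iw_i\,\bD v_i$ with $w_i,v_i\in\Zyl_0$. Consider the antisymmetric function
$$K(g,g')=\sum_i\frac{w_i(g)+w_i(g')}2\,\big(v_i(g')-v_i(g)\big).$$
By the product rule $\LL(ab)=a\LL b+b\LL a+2\langle\bD a,\bD b\rangle$, the sum $\sum_la_l\LL b_l$ equals $\dv\zeta$ for $F=K$, and $2\langle\zeta,\zeta\rangle$ for $F=K^2$. Thus \eqref{diag} and Cauchy-Schwarz yield
$$(u,\dv\zeta)=\lim_{t\to0}\frac1{2t}\int\big(u(g)-u(g')\big)K\,dp_t\le\hat\EE(u)^{1/2}\,\big(\Ex\langle\zeta,\zeta\rangle\big)^{1/2}.\qedhere$$
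\end{proof}

\section{Convergence}

\subsection{The Upper Bound for the Resolvents}

Fix $f$ with $\|f\|_2=1$ and put $u=\GG f$. As $\GG^k-\GG$ is self-adjoint, we have to show that
$$\delta:=(f,\GG^kf-\GG f)\quad\text{satisfies}\quad|\delta|\le C/\log k .$$

{\em The grid scheme.} Write $P=P_{k,\sigma}$, $R=R_k$, $\E=\E_k^\sigma$, $v=\GG^kf$ and $w=v-Pu\in\mathcal D_k^\sigma$. By Proposition \ref{contract}, $\E_1(Pu)\le\EE_1(u)=(f,u)$ and $\EE_1(Rv)\le\E_1(v)=(f,v)$. Therefore
\begin{align}
0\le\E_1(w)&\le(f,v)-2(f,Pu)+(f,u)\le\delta+2\eta_k,\label{up1}\\
0\le\EE_1(u-Rv)&\le(f,u)-2(f,Rv)+(f,v)\le-\delta+2\|v-Rv\|_2 .\label{up2}
\end{align}
Now $v-Rv=(1-R)w+(1-R)u-(1-R)(u-Pu)$ and $\|1-R\|_\op\le1$. Proposition \ref{poincare} with $\m=\m_{k,\sigma}$, together with \eqref{up1}, gives
$$\|v-Rv\|_2\le\sqrt{\varepsilon_k(\delta+2\eta_k)}+2\eta_k .$$
Inserting this into \eqref{up2} we get $\delta\le\frac12(\delta+2\eta_k)+2\varepsilon_k+4\eta_k$. Altogether
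$$-2\eta_k\le\delta\le4\varepsilon_k+10\eta_k ,$$
and Proposition \ref{regular} concludes the argument.

\medskip

{\em The block scheme.} Here $\GG^kf$ is the $\EE_1$-orthogonal projection of $u$ onto $\D_k$. Let $v$ be the function from Proposition \ref{galerkin}. By Proposition \ref{regular} it satisfies $\|v-u\|_2\le C/\log k$. Hence
\begin{align*}
0\le-\delta=\EE_1(u-\GG^kf)\le\EE_1(u-v)&=\EE_1(v)-\EE_1(u)+2(f,u-v)\\
&\le Ck^{-1/8}+C\|v-u\|_2\le C/\log k .
\end{align*}

\subsection{The Lower Bound for the Resolvents}

We use a test function which detects a large jump of $g$ at distance about $2^{-N}$ from the origin. Its Rayleigh quotient is only of order $N$.

\begin{lemma}\label{test}
For each $N\ge2$ there is a nonnegative $\Psi\in\D$ such that
$$c\,2^{-N}\le\|\Psi\|_2^2\le C\,2^{-N},\qquad\EE(\Psi)\le CN2^{-N},$$
and such that, for all $k\ge2$ and $b\in[\frac1{2k},1)$,
$$\Ex[\Psi\,|\,\mathcal F_b]\le8k\,2^{-N},\qquad\text{where }\mathcal F_b:=\sigma(g(t):t\ge b).$$
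\end{lemma}

\begin{proof}
Fix a smooth $\phi:\R\to[0,1]$ with $\phi=0$ on $(-\infty,\frac12]$ and $\phi=1$ on $[\frac34,\infty)$. With $x_0=1$, let $F(x)=\prod_{j=1}^N\phi(x_j/x_{j-1})$ on $(0,\infty)^N$ and $F=0$ elsewhere. This function is supported in $\{x_j\ge2^{-j}\text{ for all }j\}$, hence smooth on $\R^N$. Put
$$t_j=t_j(\tau)=(1+\tau)2^{-j},\qquad\Psi(g)=\int_0^1F\big(g(t_1),\dots,g(t_N)\big)\,d\tau .$$
For fixed $\tau$, and with $t_0=1$, the ratios $B_j=g(t_j)/g(t_{j-1})$ are independent by (P). For $j\ge2$ the law of $B_j$ is $\mathrm{Beta}(\beta t_j,\beta t_j)$. So $B_j>\frac12$ with probability $\frac12$, and $\Ex[B_j(1-B_j)]\le\beta2^{-j}$.

It follows that $\|\Psi\|_2^2\le2^{1-N}$. On the other hand, $\Psi=1$ on $\{g(2^{-N})\ge\frac34\}$. This event has probability at least $c2^{-N}$, since $g(2^{-N})$ has the law $\mathrm{Beta}(\beta2^{-N},\beta(1-2^{-N}))$.

For $j\ge3+\log_2k$ we have $t_{j-1}\le b$. The corresponding $B_j$ are jointly independent of $\mathcal F_b$, and there are at least $N-3-\log_2k$ of them. This gives the bound on $\Ex[\Psi|\mathcal F_b]$.

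Finally, since $1/g(t_{j-1})=\prod_{i<j}B_i^{-1}$, we have $|\partial_jF|\le A_j+A_{j+1}$, where $A_{N+1}=0$ and
$$A_j=|\phi'(B_j)|\prod_{i\ne j}B_i^{-1}1_{\{B_i>1/2\}}.$$
Use $\phi'(y)^2\le Cy(1-y)$ on $[0,1]$, and $y^{-2}\le1+12y(1-y)$ on $[\frac12,1]$. For $i\ge2$ this yields
$$\Ex\,\phi'(B_i)^2\le C2^{-i},\qquad\Ex\big[B_i^{-2};B_i>\tfrac12\big]\le\tfrac12\big(1+12\beta2^{-i}\big),$$
and for $i=1$ both quantities are bounded. Thus $\Ex A_j^2\le C2^{-j}2^{-N}$. Lemma \ref{average} with $|\Delta_j|=2^{-j}$ shows that $\Psi\in\D$ and $\EE(\Psi)\le CN2^{-N}$.
\end{proof}

We claim that there is $b\ge\frac1{2k}$ with the following property. Each $\C^1$-function $v$ of the observed vector is dominated in modulus by an $\mathcal F_b$-measurable function $v^*$ with
\begin{equation}\label{major}
\|v^*\|_2^2\le C\big(\|v\|_2^2+\text{energy of $v$ in the scheme}\big).
\end{equation}

For the grid scheme we may assume $\sigma=0$ or $\sigma\ge\frac12$. Indeed, the reflection $g\mapsto1-g(1-\cdot)$ preserves $\Q$ and $\EE$ and exchanges the shifts $\sigma$ and $1-\sigma$. Then take $b=s_1$ and $v^*=|v|$.

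For the block scheme take $b=1/k$ with $k\ge2\beta$. Then $v=V(g(b)Z,\bar x_2,\dots,\bar x_k)$, where the block means $\bar x_2,\dots,\bar x_k$ are $\mathcal F_b$-measurable, and $Z$ is independent of $\mathcal F_b$ with density $\vartheta=\vartheta_{\beta/k}$. Let $v^*$ be the supremum of $|V|$ over all values $z\in[0,1]$ of $Z$. Then
$$v^*\le\int_0^1|V|\,\vartheta\,dz+\Big(\int_0^1\frac{dz}\vartheta\Big)^{1/2}\Big(\int_0^1|\partial_1V|^2\vartheta\,dz\Big)^{1/2}.$$
By \eqref{theta}, $\int_0^1\vartheta^{-1}dz\le\sqrt2\,\pi$. Since $\Ex|\partial_1V|^2\le\EE(v)/k$, this proves \eqref{major}.

\medskip

Lemma \ref{test} now gives $|(\Psi,v)|\le8k2^{-N}\|v^*\|_2$. The number $(\Psi,\GG^k\Psi)$ is the supremum of $(\Psi,v)^2$ over all $v$ for which the bracket in \eqref{major} is at most $1$. The analogous formula holds for $\GG$. Consequently
$$(\Psi,\GG^k\Psi)\le Ck^24^{-N},\qquad(\Psi,\GG\Psi)\ge\frac{\|\Psi\|_2^4}{\EE_1(\Psi)}\ge\frac{c\,2^{-N}}N .$$
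Choose $N=\lceil3\log_2k\rceil$ and divide by $\|\Psi\|_2^2$. We obtain $\|\GG-\GG^k\|_\op\ge c/N-C/k$, which completes the proof of Theorem \ref{main}(i).

\subsection{Convergence of Semigroups and Spectra}

For $t>0$ choose $F_t\in\C_c^\infty(\R)$ with $F_t(s)=e^{t-t/s}$ on $(0,1]$ and $F_t=0$ on $(-\infty,0]$. Then $\TT_t=F_t(\GG)$ and $\TT_t^k=F_t(\GG^k)$. Fourier inversion and the inequality $\|e^{i\xi\GG^k}-e^{i\xi\GG}\|_\op\le|\xi|\,\|\GG^k-\GG\|_\op$ prove Theorem \ref{main}(ii).

In terms of the gaps $y_i=x_i-x_{i-1}$, the Wright-Fisher form on $\Sigma_n$ is
$$\int\sum_{i<j}y_iy_j\Big|\sum_{i\le l<j}\partial_lU\Big|^2q_S\,dx\ \le\ n\int|\nabla U|^2q_S\,dx .$$
It has discrete spectrum (Section 2.1), so the embedding $\mathcal D_k^\sigma\subset L^2(\Q)$ is compact. Hence $\GG^k$ is compact for the grid scheme, and so is the norm limit $\GG$. This means that $\D\subset L^2(\Q)$ is compact, and therefore so is $\D_k\subset L^2(\Q)$. The eigenvalue estimate in Theorem \ref{main}(iii) follows from (i) and the min-max principle.

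\subsection{Convergence of Processes}

We prove Theorem \ref{process}. Replacing $f$ by another density $f'$ changes all laws involved by at most $\|f-f'\|_{L^1}$ in total variation. So we may assume that $f$ is bounded.

Let $\iota_k(g)\in\Pe$ be the empirical distribution of the observed vector. Since $g$ is monotone, $\iota_k(g)\to g_*\leb$ for every $g\in\G$. For $F_1,\dots,F_l\in\C(\Pe)$ put $u_i^k=F_i\circ\iota_k$. These functions converge boundedly to $u_i(g)=F_i(g_*\leb)$. For $0<t_1<\dots<t_l$ the expectation of $\prod_iF_i(\mu^k_{t_i})$ equals
$$\Big(f,\ \TT^k_{t_1}\big(u_1^k\,\TT^k_{t_2-t_1}\big(u_2^k\cdots\TT^k_{t_l-t_{l-1}}u_l^k\big)\big)\Big).$$
By Theorem \ref{main}(ii), this converges to the corresponding expression for $(\mu_t)$.

Tightness is obtained as in \cite[Section 6.2]{St}. As $f$ is bounded, it suffices to consider the stationary processes. In both schemes the form is $k\int|\nabla U|^2$ with respect to a probability measure on $\overline{\Sigma_n}$, where $n\in\{k-1,k\}$. For $\phi\in\C^1([0,1])$ the function $U(x)=\frac1n\sum_j\phi(x_j)$ satisfies $k|\nabla U|^2\le2\|\phi'\|_\infty^2$. The Lyons-Zheng decomposition \cite[Section 5.7]{FOT} and the Burkholder-Davis-Gundy inequality bound the fourth moment of $\int\phi\,d\mu_t^k-\int\phi\,d\mu_s^k$ by $C\|\phi'\|_\infty^4|t-s|^2$, uniformly in $k$. Since $\Pe$ is compact, Kolmogorov's criterion gives tightness in $\C(\R_+,\Pe)$. Together with the convergence of the finite dimensional distributions, this proves the theorem.

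\subsection{Final Remarks}

The two schemes have the same order of accuracy in the resolvent norm. At this level, the explicit drift of the grid scheme comes at no cost.

The lower bound in Theorem \ref{main}(i) uses test functions whose Rayleigh quotient grows like $\log k$. It does not exclude faster convergence of $\TT_t^k$ for fixed $t$, or of $\lambda_j^k$ for fixed $j$, and we do not claim that the rate is optimal there. We also leave open whether $\LL$ is essentially self-adjoint on $\Zyl_0$, and whether Theorem \ref{process} holds for deterministic initial points.

\end{document}
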